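\documentclass{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[breaklinks,colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{cst}[thm]{Construction}
\newtheorem*{dfn*}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\renewcommand{\theenumi}{\textnormal{(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cB}{\mathcal{B}}
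\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bZ}{\mathbf{Z}}

\begin{document}

\title{Isometrisable actions without separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that an action of a group $G$ by homeomorphisms of a Hausdorff space $X$ preserves a compatible metric if and only if it is topologically equicontinuous and the space of orbit closures in $X \times X$ is metrisable.
  Together with two equivalent criteria, this extends a theorem of Ben Yaacov and Melleray on separable metrisable spaces.
  When $X$ is completely metrisable, or when $X$ is metrisable and $G$ is countable, one may use the space of orbit closures in $X$ instead.
  In general one may not, even if $X$ is metrisable and that space is an interval.
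\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let a group $G$ act by homeomorphisms on a space $X$.
Can one tell, from the topology and the action alone, whether some $G$-invariant metric induces the topology of $X$?
An action with such a metric is called \emph{isometrisable}.
Our aim is to answer this question with no restriction on the size of $X$ or of $G$.

For locally compact separable spaces the answer goes back to Marjanovi\'c \cite{Mar}, with extensions by Borges \cite{Bor} and Kiang \cite{Kia}.
Local compactness was removed by Ben Yaacov and Melleray \cite{BM}.
To state their result, given open sets $U,V \subseteq X$, let us call an open set $W$ \emph{$(U,V)$-small} if
\[
  \forall g \in G \quad gW \cap U \neq \emptyset \ \Longrightarrow \ gW \subseteq V .
\]

\begin{dfn*}[Royden \cite{Roy}; Ben Yaacov and Melleray \cite{BM}]
  The action $G \curvearrowright X$ is \emph{topologically equicontinuous} if, for all $x,y \in X$ and every open $V \ni x$, there is an open $U$ with $x \in U \subseteq V$ such that $y$ has a $(U,V)$-small neighbourhood.
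  It is \emph{uniformly topologically equicontinuous} if $U$ can be chosen independently of $y$.
\end{dfn*}

\begin{thm*}[Ben Yaacov and Melleray \cite{BM}]
  An action on a separable metrisable space is isometrisable exactly when it is uniformly topologically equicontinuous.
\end{thm*}

The closest later work is that of Ancel \cite{Anc}, who calls uniform topological equicontinuity \emph{equiregularity}.
He shows that if $X$ is Hausdorff and the orbit space is paracompact and regular, then this property is equivalent to the existence of a \emph{family} of invariant pseudometrics inducing the topology.
He deduces the existence of a single invariant metric when $X$ is moreover separable and metrisable \cite[Theorem~1.1 and Corollary~1.2]{Anc}.
Other results concern special kinds of actions.
Antonyan and de Neymet \cite{AN} proved that a Palais proper action of a locally compact group on a metrisable space is isometrisable if and only if its orbit space is paracompact, and Hajduk and Walczak \cite{HW} lift metrics from the orbit space when suitable slices exist.

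We shall give three criteria which are valid for all actions.
The first uses the fact that the orbit closures of a topologically equicontinuous action partition $X$.
Following \cite{BM}, we write $X \sslash G$ for the quotient space.
The diagonal action on $X^2$ is then topologically equicontinuous as well, and gives a quotient $X^2 \sslash G$.
The other two criteria use the following notions.

\begin{dfn*}
  The action $G \curvearrowright X$ is \emph{strongly topologically equicontinuous} if one can attach to each $y \in X$ a sequence of open neighbourhoods $W_n(y)$ with the following property: for every $x \in X$ and open $V \ni x$, there are $n \in \bN$ and an open $U$ with $x \in U \subseteq V$ such that $W_n(y)$ is $(U,V)$-small for all $y \in X$.

  A family $(B_i)_{i \in I}$ of open sets is a \emph{base modulo $G$} if the translates $gB_i$ form a base of $X$.
  It is \emph{$G$-locally finite} if $(GB_i)_{i \in I}$ is locally finite.
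\end{dfn*}

We can now state the main theorem.

\begin{thmA}
  For an action of a group $G$ by homeomorphisms of a Hausdorff space $X$, the following are equivalent.
  \begin{enumerate}
  \item The action is isometrisable.
  \item The action is topologically equicontinuous and $X^2 \sslash G$ is metrisable.
  \item The action is strongly topologically equicontinuous.
  \item The action is uniformly topologically equicontinuous, and $X$ has a base modulo $G$ which is a countable union of $G$-locally finite families.
  \end{enumerate}
\end{thmA}

A countable base always has the property required in (iv), so the theorem of Ben Yaacov and Melleray is a special case.
For the trivial group, (iii) and (iv) are the metrisation criteria of Moore and of Nagata and Smirnov.

When $X$ is known to be metrisable, one would like to replace $X^2 \sslash G$ with $X \sslash G$ in (ii).
We show that this is possible in the cases of most interest.

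\begin{thmB}
  Let $G \curvearrowright X$ be a topologically equicontinuous action on a metrisable space.
  \begin{enumerate}
  \item If $X$ is completely metrisable, or locally separable, then the action is isometrisable if and only if $X \sslash G$ is paracompact.
  \item If all orbits are separable, for instance if $G$ is countable, then the action is isometrisable if and only if $X \sslash G$ is metrisable.
  \end{enumerate}
\end{thmB}

In particular, a homeomorphism of an arbitrary metrisable space is an isometry for some compatible metric if and only if the $\bZ$-action it generates is topologically equicontinuous and its space of orbit closures is metrisable.

Some additional hypothesis is needed in Theorem~B, and we determine exactly which quotients make one unnecessary.
A space is \emph{$\sigma$-discrete} if it is a countable union of discrete subspaces.

\begin{thmC}
  A space $Y$ is homeomorphic to $X \sslash G$ for some uniformly topologically equicontinuous action on a metrisable space $X$ if and only if $Y$ is regular and first countable.
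  In that case, all such actions with quotient $Y$ are isometrisable if and only if $Y$ is metrisable and $\sigma$-discrete.
\end{thmC}

Thus separability cannot simply be deleted from the theorem of \cite{BM}, or from Ancel's corollary, even when $X \sslash G = [0,1]$.

The arguments of \cite{BM} refine invariant covers by means of the paracompactness of $X \sslash G$.
We rely instead on an argument of Frink \cite{Fri}, which can be carried out without making any choices and therefore respects the action.
This gives Theorem~A in Section~\ref{sec:Main}.
Theorem~B is deduced from it in Section~\ref{sec:Quotient}.
Section~\ref{sec:Examples} contains the proof of Theorem~C, and examples which show the limits of Theorem~B.
For general topology we refer to \cite{Eng}.

\section{The space of orbit closures}

From now on $X$ is a Hausdorff space on which a group $G$ acts by homeomorphisms.
Regular spaces and paracompact spaces are understood to be Hausdorff.
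Much of this section appears in \cite{BM} for separable metrisable $X$; we include proofs that work in general.

\begin{ntn}
  We write $[x] = \overline{Gx}$.
  For open sets $U$ and $V$, we write $U \ll V$ if the $(U,V)$-small sets cover $X$.
\end{ntn}

Translates and open subsets of a $(U,V)$-small set are $(U,V)$-small.
Smallness and the relation $U \ll V$ both persist if we shrink $U$, enlarge $V$, or replace $(U,V)$ with $(gU,gV)$.
Also, $U \ll V$ implies $U \subseteq V$.
Uniform topological equicontinuity says that for every open $V \ni x$ there is an open $U$ with $x \in U \ll V$.

\begin{lem}
  \label{lem:Basic}
  Let $G \curvearrowright X$ be topologically equicontinuous.
  \begin{enumerate}
  \item \label{it:Partition} The sets $[x]$ partition $X$.
    The quotient map $\pi \colon X \to X \sslash G$ satisfies $\pi^{-1}(\pi U) = GU$ for every open $U$, and is therefore open.
  \item \label{it:Self} For every open $V \ni x$ there is an open $U \ni x$ which is itself $(U,V)$-small.
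  \item \label{it:Base} A family of open sets which contains a neighbourhood base at some point of each orbit closure is a base modulo $G$.
  \item \label{it:Square} The diagonal action on $X^2$ is topologically equicontinuous.
  \end{enumerate}
\end{lem}
\begin{proof}
  For \ref{it:Partition}, suppose that $y \in [x]$ and let $V \ni x$ be open.
  Take an open $U \ni x$ and a $(U,V)$-small $W \ni y$.
  Some $gx$ lies in $W$, so $g^{-1}W$ meets $U$ and $g^{-1}y \in V$.
  Hence $x \in [y]$, and $[x] = [y]$.
  The second assertion holds because an open set meets $[y]$ if and only if it meets $Gy$.

  For \ref{it:Self}, apply the definition with $y = x$ and intersect the two neighbourhoods of $x$ it provides.

  For \ref{it:Base}, let $V \ni x$ be open, and suppose that the family contains a base at $z \in [x]$.
  There are an open $U \ni x$ and a member $B \ni z$ of the family which is $(U,V)$-small.
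  By \ref{it:Partition} we have $x \in gB$ for some $g$, and then $gB \subseteq V$.

  For \ref{it:Square}, if $W_i$ is $(U_i,V_i)$-small for $i = 1,2$, then $W_1 \times W_2$ is $(U_1 \times U_2, V_1 \times V_2)$-small.
\end{proof}

By \ref{it:Partition}, a family $(B_i)$ of open sets is $G$-locally finite if and only if $(\pi B_i)$ is locally finite in $X \sslash G$.

\begin{prp}
  \label{prp:Regular}
  An action is uniformly topologically equicontinuous if and only if it is topologically equicontinuous and $X \sslash G$ is regular.
\end{prp}
\begin{proof}
  Suppose that the action is uniformly topologically equicontinuous.
  Points of $X \sslash G$ are closed.
  Given an open $O \ni \pi x$, choose $U$ with $x \in U \ll \pi^{-1}O$.
  If $\pi y \notin O$ and $W \ni y$ is $(U,\pi^{-1}O)$-small, then no translate of $W$ is contained in $\pi^{-1}O$, so none meets $U$.
  Thus $\pi W \cap \pi U = \emptyset$.
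  It follows that $\overline{\pi U} \subseteq O$, and $X \sslash G$ is regular.

  Conversely, let $V \ni x$ be open and let $U_0 \ni x$ be $(U_0,V)$-small.
  Choose an open $O \ni \pi x$ with $\overline{O} \subseteq \pi U_0$, and put $U = U_0 \cap \pi^{-1}O$.
  The translates of $U_0$ are $(U,V)$-small, and so is the invariant open set $X \setminus \pi^{-1}\overline{O}$, which misses $U$.
  These sets cover $X$, so $U \ll V$.
\end{proof}

\begin{lem}
  \label{lem:Necessary}
  If $d$ is a compatible invariant metric on $X$, then the action is uniformly topologically equicontinuous, and $\rho(\pi x,\pi y) = \inf_{g} d(x,gy)$ is a compatible metric on $X \sslash G$.
\end{lem}
\begin{proof}
  Every open ball of radius $r$ is $\bigl(B_d(x,r),B_d(x,3r)\bigr)$-small, which gives the first assertion.
  By invariance, $\inf_g d(x,gy)$ is a pseudometric on $X$, and it vanishes exactly when $[x] = [y]$.
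  So $\rho$ is a metric, and $\pi B_d(x,r) = B_\rho(\pi x,r)$.
  As $\pi$ is continuous and open, these sets form a base at $\pi x$.
\end{proof}

The last lemma of this section is essentially \cite[Lemma~2.5]{BM}.

\begin{lem}
  \label{lem:Refine}
  Let $G \curvearrowright X$ be topologically equicontinuous, with $X \sslash G$ paracompact.
  Let $\cC$ be a family of open sets whose translates cover $X$.
  Then there is a $G$-locally finite family of open sets, each contained in a member of $\cC$, whose translates cover $X$.
\end{lem}
\begin{proof}
  Let $(O_i)$ be a locally finite open cover of $X \sslash G$ such that $O_i \subseteq \pi C_i$ with $C_i \in \cC$.
  The sets $B_i = C_i \cap \pi^{-1}O_i$ satisfy $\pi B_i = O_i$, and are as required.
\end{proof}

\section{Strong topological equicontinuity and isometrisability}
\label{sec:Main}

We begin with the construction of the metric, which is an equivariant form of Frink's argument \cite{Fri}.

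\begin{prp}
  \label{prp:Metric}
  A strongly topologically equicontinuous action is isometrisable.
\end{prp}
\begin{proof}
  Let the sets $W_n(y)$ be as in the definition.
  Let $\cW_n$ consist of the open sets which, for each $k \leq n$, are contained in some set of the form $gW_k(y)$.
  This is an invariant open cover of $X$, and $\cW_{n+1} \subseteq \cW_n$.
  For $A \subseteq X$ put
  \[
    S_n(A) = \bigcup \{ W \in \cW_n : W \cap A \neq \emptyset \}.
  \]
  We write $S_n(x)$ for $S_n(\{x\})$, and $S_n^2$, $S_n^3$ for the iterates of $S_n$.
  The sets $S_n(A)$ are open, contain $A$ and decrease with $n$.
  Moreover $S_n(gA) = gS_n(A)$, and $y \in S_n(x)$ if and only if $x \in S_n(y)$.
  By hypothesis, for every open $V \ni x$ there are $n$ and an open $U \ni x$ with $S_n(U) \subseteq V$.
  Using this three times we obtain
  \begin{equation}
    \label{eq:Stars}
    S_m^3(x) \subseteq V \quad \text{for all sufficiently large } m.
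  \end{equation}

  Define integers $k_j(x) \geq j$ and open sets $N_j(x) = S_{k_j(x)}(x)$ by induction on $j$, as follows:
  \[
    k_0(x) = 0, \qquad k_{j+1}(x) = \min \{ m > k_j(x) : S_m^3(x) \subseteq N_j(x) \}.
  \]
  The minimum exists by \eqref{eq:Stars}.
  By induction, $k_j(gx) = k_j(x)$ and $N_j(gx) = gN_j(x)$.
  Therefore
  \[
    E_j = \bigcup_{x \in X} N_j(x) \times N_j(x)
  \]
  is an invariant, symmetric, open neighbourhood of the diagonal.

  We claim that $E_{j+1} \circ E_{j+1} \subseteq E_j$.
  Let $a,b \in N_{j+1}(x)$ and $b,c \in N_{j+1}(y)$.
  By symmetry we may suppose that $m = k_{j+1}(x) \leq k_{j+1}(y)$.
  Then $a,b \in S_m(x)$, $y \in S_m(b)$ and $c \in S_m(y)$.
  Hence $a,c \in S_m^3(x) \subseteq N_j(x)$, which proves the claim.

  Next, if $x,z \in N_j(y)$ then $x,z \in S_j(y)$, so $z \in S_j^2(x)$.
  By \eqref{eq:Stars}, the open sets $\{z : (x,z) \in E_j\}$ thus form a base at $x$.
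  So the $E_j$ form a base for a compatible uniformity.

  Put $F_0 = X^2$ and $F_n = E_{2n}$ for $n \geq 1$, so that $F_{n+1} \circ F_{n+1} \circ F_{n+1} \subseteq F_n$.
  Let $d(x,y)$ be the infimum of $\sum_{i<l} 2^{-n_i}$ over all chains $x = x_0,\dots,x_l = y$ with $(x_i,x_{i+1}) \in F_{n_i}$.
  By the metrisation lemma for uniformities \cite[Theorem~8.1.10 and its proof]{Eng}, $d$ is a pseudometric and
  \[
    \{ d < 2^{-n} \} \subseteq F_n \subseteq \{ d \leq 2^{-n} \}.
  \]
  Thus $d$ induces the topology, and it is a metric since $X$ is Hausdorff.
  It is invariant because each $F_n$ is.
\end{proof}

We now obtain strong topological equicontinuity in two ways.

\begin{lem}
  \label{lem:Square}
  If $G \curvearrowright X$ is topologically equicontinuous and $X^2 \sslash G$ is metrisable, then the action is strongly topologically equicontinuous.
\end{lem}
\begin{proof}
  Let $\rho$ be a compatible metric on $X^2 \sslash G$, and write $[a,b]$ for the class of $(a,b)$.
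  The function $\rho([a,b],[a,a])$ on $X^2$ is continuous and invariant, and vanishes on the diagonal.
  So each $y$ has an open neighbourhood $W_n(y)$ such that
  \[
    \rho([a,b],[a,a]) < 2^{-n} \quad \text{for all } g \in G \text{ and } a,b \in gW_n(y).
  \]

  Let $V \ni x$ be open, and let $U_0 \ni x$ be $(U_0,V)$-small.
  By Lemma~\ref{lem:Basic}, the image of $U_0 \times U_0$ in $X^2 \sslash G$ is open, and the preimage of this image is $G(U_0 \times U_0)$.
  Hence there is $n$ such that
  \[
    \rho([a,b],[x,x]) < 2^{1-n} \ \Longrightarrow \ a,b \in hU_0 \text{ for some } h \in G.
  \]
  Put $U = \{ a \in U_0 : \rho([a,a],[x,x]) < 2^{-n} \}$, an open neighbourhood of $x$.
  Suppose that $a \in gW_n(y) \cap U$ and $b \in gW_n(y)$.
  By the triangle inequality, $a,b \in hU_0$ for some $h$.
  Then $hU_0$ meets $U_0$ at $a$, so $b \in hU_0 \subseteq V$.
  Thus every $W_n(y)$ is $(U,V)$-small.
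\end{proof}

In the next proof, local finiteness is used as in \cite[Lemma~2.7]{BM}.

\begin{lem}
  \label{lem:NagataSmirnov}
  Let $G \curvearrowright X$ be uniformly topologically equicontinuous.
  Let $(B_i)_{i \in I}$ be a base modulo $G$, where $I = \bigcup_{m \in \bN} I_m$ and each $(B_i)_{i \in I_m}$ is $G$-locally finite.
  Then the action is strongly topologically equicontinuous.
\end{lem}
\begin{proof}
  Let $P$ be the set of pairs $(i,j)$ such that $gB_i \ll B_j$ for some $g$.
  For each $(i,j) \in P$, fix a single translate $U_{ij}$ of $B_i$ with $U_{ij} \ll B_j$.
  Put $P_{mn} = P \cap (I_m \times I_n)$.
  Since $GU_{ij} \subseteq GB_i \cap GB_j$, the family $(U_{ij})_{(i,j) \in P_{mn}}$ is $G$-locally finite.

  Given $y \in X$, take an open $A \ni y$ which meets $GU_{ij}$ for only finitely many $(i,j) \in P_{mn}$.
  For all the other pairs in $P_{mn}$, the set $A$ is vacuously $(U_{ij},B_j)$-small.
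  Intersecting $A$ with finitely many neighbourhoods of $y$, we obtain an open $W_{mn}(y) \ni y$ which is $(U_{ij},B_j)$-small for every $(i,j) \in P_{mn}$.
  We claim that these neighbourhoods, indexed by the countable set $\bN^2$, are as required.

  Let $V \ni x$ be open, and let $U_0 \ni x$ be $(U_0,V)$-small.
  Choose $j$ and $h$ with $x \in hB_j \subseteq U_0$.
  By uniform topological equicontinuity, some translate $U$ of some $B_i$ satisfies $x \in U \ll hB_j$.
  Then $(i,j) \in P_{mn}$ for some $m,n$, and $U = gU_{ij}$ for some $g$.
  Now $x \in gB_j \subseteq gh^{-1}U_0$, so this translate of $U_0$ meets $U_0$, and consequently $gB_j \subseteq V$.
  Every $W_{mn}(y)$ is $(gU_{ij},gB_j)$-small, and hence $(U,V)$-small.
\end{proof}

\begin{proof}[Proof of Theorem A]
  Lemmas~\ref{lem:Square} and~\ref{lem:NagataSmirnov} show that each of (ii) and (iv) implies (iii), and Proposition~\ref{prp:Metric} shows that (iii) implies (i).

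  Assume (i), and let $d$ be a compatible invariant metric.
  Lemma~\ref{lem:Necessary}, applied to $X$ and to $X^2$ with the maximum metric, gives (ii).
  It also shows that the action is uniformly topologically equicontinuous and that $X \sslash G$ is metrisable, hence paracompact.
  By Lemma~\ref{lem:Refine}, for each $n$ there is a $G$-locally finite family of open sets of diameter at most $2^{-n}$ whose translates cover $X$.
  Translation preserves diameters, so the union of these families is a base modulo $G$.
  This gives (iv).
\end{proof}

\begin{rmk}
  Topological equicontinuity cannot be left out of (ii).
  Let $X$ be $\bQ$ with the topology generated by the intervals $[a,b)$, $a,b \in \bQ$, which is metrisable, and let $G = \bQ$ act by translations.
  The orbits in $X^2$ are closed, and $(a,b) \mapsto b-a$ identifies their space with $\bQ$ in its usual topology.
  But an invariant metric has $d(0,1/n) = d(0,-1/n)$, whereas $1/n$ converges to $0$ in $X$ and $-1/n$ does not.
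\end{rmk}

\section{Complete spaces and separable orbits}
\label{sec:Quotient}

In this section $X$ is metrisable and $G \curvearrowright X$ is topologically equicontinuous.
The conditions of Theorem~B are necessary by Lemma~\ref{lem:Necessary}, and their sufficiency is contained in the next three propositions.
In each statement of this section $X \sslash G$ is regular, so the action is uniformly topologically equicontinuous by Proposition~\ref{prp:Regular}.
By Theorem~A, it is therefore enough to find countably many $G$-locally finite families which together form a base modulo $G$.

For the complete case, the difficulty is that a set of small diameter may have large translates.
We avoid it by locating one point in each orbit closure at which our families form a base.
The construction is modelled on Michael's theorem on compact-valued selections \cite{Mic59}.

\begin{prp}
  \label{prp:Complete}
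  Suppose that $X$ has a compatible metric $d$, not necessarily invariant, for which every orbit closure is complete.
  If $X \sslash G$ is paracompact, then the action is isometrisable.
\end{prp}
\begin{proof}
  We construct $G$-locally finite families $(B_i)_{i \in I_n}$ of open sets, with disjoint index sets, such that the translates of each family cover $X$.
  For $n = 0$ take the single set $X$.
  Given the $n$th family, apply Lemma~\ref{lem:Refine} to the open sets of diameter at most $2^{-n}$ whose closure lies in some $B_i$ with $i \in I_n$.
  We obtain the next family, together with a map $q \colon I_{n+1} \to I_n$ such that
  \[
    \operatorname{diam} B_j \leq 2^{-n} \quad \text{and} \quad \overline{B_j} \subseteq B_{q(j)} \qquad (j \in I_{n+1}).
  \]

  Fix $x \in X$ and let $T_n = \{ i \in I_n : B_i \cap [x] \neq \emptyset \} = \{ i \in I_n : x \in GB_i \}$.
  Each $T_n$ is finite and non-empty, and $q(T_{n+1}) \subseteq T_n$.
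  By K\"onig's lemma there are $i_n \in T_n$ with $q(i_{n+1}) = i_n$ for all $n$.
  The sets $\overline{B_{i_n}} \cap [x]$ are closed, non-empty and decreasing, and their diameters tend to $0$.
  Since $[x]$ is complete, they have a common point $z$.
  Then $z \in \overline{B_{i_{n+1}}} \subseteq B_{i_n}$ for all $n$, so the sets $B_{i_n}$ form a base at $z$.
  By Lemma~\ref{lem:Basic}\ref{it:Base}, our families together form a base modulo $G$.
\end{proof}

\begin{prp}
  If $X$ is locally separable and $X \sslash G$ is paracompact, then the action is isometrisable.
\end{prp}
\begin{proof}
  By Lemma~\ref{lem:Refine} there is a $G$-locally finite family $(B_i)_{i \in I}$ of separable open sets whose translates cover $X$.
  Let $(B_{ik})_{k \in \bN}$ be a base of $B_i$.
  For each $k$ the family $(B_{ik})_{i \in I}$ is $G$-locally finite, and together these families form a base modulo $G$.
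\end{proof}

\begin{prp}
  \label{prp:Separable}
  If all orbits are separable and $X \sslash G$ is metrisable, then the action is isometrisable.
\end{prp}
\begin{proof}
  Let $\cC$ be a $\sigma$-locally finite base of $X$.
  A point belongs to only countably many members of $\cC$, so a separable set meets only countably many of them.
  Let $(O_j)_{j \in J}$ be a base of $X \sslash G$ consisting of non-empty sets, where $J = \bigcup_m J_m$ and each $(O_j)_{j \in J_m}$ is locally finite.

  Fix $j$ and a point $\pi x \in O_j$.
  Every $C \in \cC$ with $O_j \subseteq \pi C$ meets $Gx$, so there are only countably many such $C$.
  List them as $(C_{jk})_{k \in \bN}$, completing the list with empty sets if necessary, and put $B_{jk} = C_{jk} \cap \pi^{-1}O_j$.
  For fixed $m$ and $k$, the family $(B_{jk})_{j \in J_m}$ is $G$-locally finite.
  If $z \in C \in \cC$, there is $j$ with $\pi z \in O_j \subseteq \pi C$, and then $z \in B_{jk} \subseteq C$ for some $k$.
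  So the sets $B_{jk}$ form a base of $X$.
\end{proof}

We add the positive part of Theorem~C.

\begin{prp}
  \label{prp:Discrete}
  If $X \sslash G$ is metrisable and $\sigma$-discrete, then the action is isometrisable.
\end{prp}
\begin{proof}
  Let $\rho$ be a compatible metric on $X \sslash G$.
  Splitting each discrete subspace according to the distance from a point to the remaining ones, we may write $X \sslash G = \bigcup_m D_m$, where distinct points of $D_m$ are at distance at least $r_m > 0$.
  For $y \in D_m$ choose a point of $\pi^{-1}(y)$, and a base $(B_{myk})_{k \in \bN}$ at that point consisting of open subsets of $\pi^{-1}B_\rho(y,r_m/3)$.
  For fixed $m$ and $k$, the family $(B_{myk})_{y \in D_m}$ is $G$-locally finite.
  We conclude by Lemma~\ref{lem:Basic}\ref{it:Base}.
\end{proof}

\section{Non-isometrisable actions}
\label{sec:Examples}

We now build an action with a prescribed quotient $Y$.
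A point of our space will be a point $y \in Y$ together with an array whose rows are indexed by $\bN = \{0,1,\dots\}$.
Row $0$ obstructs invariant metrics.
The other rows eventually name the point $y$, and this makes the space metrisable.
The latter device is adapted from Ponomarev's representation of first countable spaces as open images of metrisable ones \cite{Pon}.

\begin{cst}
  \label{cst:Main}
  Let $Y$ be a regular first countable space, $C$ an abelian group and $c \in C \setminus \{0\}$.
  Let $G = C^{(Y \times \bN)}$ be the group of finitely supported functions $Y \times \bN \to C$.
  For $y \in Y$, let $e_y \colon Y \times \bN \to C$ be equal to $c$ on $\{y\} \times \bN$ and to $0$ elsewhere.
  Put
  \[
    X = \{ (y,f) : y \in Y, \ f \in e_y + G \}, \qquad g \cdot (y,f) = (y,f+g).
  \]
  The action is free, and its orbits are the fibres of the projection $p \colon X \to Y$.
  For $x = (y,f) \in X$, an open $O \ni y$ and $n \geq 1$, define
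  \begin{gather*}
    T(y,O,n) = \bigl( (O \setminus \{y\}) \times \{0\} \bigr) \cup \bigl( Y \times \{k : k > n\} \bigr), \\
    N(x,O,n) = \{ (y',f') \in X : y' \in O, \ \supp(f'-f) \subseteq T(y,O,n) \}.
  \end{gather*}
  The set $N(x,O,n)$ contains $x$, and it shrinks when $O$ shrinks or $n$ grows.
  Suppose that it contains $x' = (y',f')$.
  If $y' = y$ then $N(x',O,n) = N(x,O,n)$, and if $y' \neq y$ then $N(x',O \setminus \{y\},n) \subseteq N(x,O,n)$.
  Hence there is a topology on $X$ in which the sets $N(x,O,n)$ are open and form a base at $x$.
  As $gN(x,O,n) = N(gx,O,n)$, the group $G$ acts by homeomorphisms.
\end{cst}

\begin{lem}
  \label{lem:Space}
  The space $X$ of Construction~\ref{cst:Main} is metrisable.
  The action is uniformly topologically equicontinuous, its orbits are closed, and $p$ induces a homeomorphism $X \sslash G \to Y$.
\end{lem}
\begin{proof}
  Let $x = (y,f)$ and $N = N(x,O,n)$.
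  We first check that $p(N) = O$.
  Given $y' \in O$, let $f'$ agree with $f$ on rows $0,\dots,n$ and with $e_{y'}$ on the other rows.
  Each row of $f$ and of $e_{y'}$ is finitely supported, so $f' \in e_{y'} + G$, and $(y',f') \in N$.
  It follows that $p$ is continuous and open.
  So the orbits are closed, and the space of orbits is $Y$.

  The condition $\supp(f'-f'') \subseteq T(y,O,n)$ defines an equivalence relation on $p^{-1}O$.
  The group $G$ permutes its classes, one of which is $N$, and $GN = p^{-1}O$.
  Therefore
  \begin{equation}
    \label{eq:Partition}
    \text{the translates of } N(x,O,n) \text{ form a partition of } p^{-1}O \text{ into open sets,}
  \end{equation}
  and this partition depends only on $y$, $O$ and $n$.

  The intersection of all basic neighbourhoods of a point is that point, so $X$ is $T_1$.
  Choose an open $O' \ni y$ with $\overline{O'} \subseteq O$.
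  By \eqref{eq:Partition}, $N \cap p^{-1}\overline{O'}$ is a closed neighbourhood of $x$ inside $N$, so $X$ is regular.
  Put $U = N \cap p^{-1}O'$.
  The translates of $N$ and the set $X \setminus p^{-1}\overline{O'}$ are $(U,N)$-small and cover $X$.
  So $x \in U \ll N$, and the action is uniformly topologically equicontinuous.

  It remains to find a $\sigma$-discrete base.
  For each $y \in Y$ fix a base $(O_n(y))_{n \geq 1}$ of open neighbourhoods of $y$ with $\overline{O_{n+1}(y)} \subseteq O_n(y)$.
  Let $\cB_{n,y}$ be the collection of all sets
  \[
    N\bigl((y,f),O_n(y),n\bigr) \cap p^{-1}O_{n+1}(y), \qquad \text{where } (y,f) \in X \text{ and } f(\cdot,n) = e_y(\cdot,n),
  \]
  and let $\cB_n = \bigcup_{y \in Y} \cB_{n,y}$.
  Every $(y,f) \in X$ satisfies $f(\cdot,n) = e_y(\cdot,n)$ for all large $n$, so $\bigcup_n \cB_n$ is a base of $X$.

  Each $\cB_{n,y}$ is discrete.
  Indeed, the classes of the partition \eqref{eq:Partition} of $p^{-1}O_n(y)$, together with the complement of $p^{-1}\overline{O_{n+1}(y)}$, form an open cover of $X$, and each of these sets meets at most one member of $\cB_{n,y}$.
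  Now partition $X$ according to the $n$th row of the second coordinate.
  The pieces are open, and all members of $\cB_{n,y}$ lie in the piece where that row is $e_y(\cdot,n)$.
  Different points $y$ give different pieces, so $\cB_n$ is discrete too.
  By Bing's metrisation theorem \cite[Theorem~4.4.8]{Eng}, $X$ is metrisable.
\end{proof}

\begin{lem}
  \label{lem:Obstruction}
  If the action of Construction~\ref{cst:Main} is isometrisable, then $Y$ is metrisable and $\sigma$-discrete.
\end{lem}
\begin{proof}
  Let $d$ be a compatible invariant metric, and let $\rho$ be the metric on $Y$ given by Lemma~\ref{lem:Necessary}.
  Since $G$ is abelian, $\ell_y(g) = d(x,gx)$ does not depend on the choice of $x \in p^{-1}(y)$.
  From $|d(x,gx) - d(x',gx')| \leq 2d(x,x')$ we obtain
  \[
    |\ell_y(g) - \ell_{y'}(g)| \leq 2\rho(y,y').
  \]
  Let $\delta_y \in G$ take the value $c$ at $(y,0)$ and vanish elsewhere.
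  The action is free, so $\ell_y(\delta_y) > 0$.
  On the other hand, if $p(x) = y$ and $y' \in O \setminus \{y\}$, then $\delta_{y'} x \in N(x,O,n)$ for all $n$.
  Hence, for every $\varepsilon > 0$, we have $\ell_y(\delta_{y'}) < \varepsilon$ for all $y' \neq y$ close enough to $y$.

  It follows that $Y$ is the union, over all rationals $0 < r \leq \varepsilon$, of the sets
  \[
    D_{\varepsilon,r} = \{ y \in Y : \ell_y(\delta_y) \geq 3\varepsilon, \text{ and } \ell_y(\delta_{y'}) < \varepsilon \text{ whenever } 0 < \rho(y,y') < r \}.
  \]
  If $y,y' \in D_{\varepsilon,r}$ and $0 < \rho(y,y') < r$, then
  \[
    3\varepsilon \leq \ell_{y'}(\delta_{y'}) \leq \ell_y(\delta_{y'}) + 2\rho(y,y') < 3\varepsilon,
  \]
  which is absurd.
  So each $D_{\varepsilon,r}$ is discrete.
\end{proof}

\begin{proof}[Proof of Theorem C]
  For a uniformly topologically equicontinuous action on a metrisable space, $X \sslash G$ is regular by Proposition~\ref{prp:Regular}, and first countable because $\pi$ is continuous and open.
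  Every regular first countable space arises in this way, by Lemma~\ref{lem:Space}.
  The second assertion follows from Proposition~\ref{prp:Discrete} and Lemma~\ref{lem:Obstruction}.
\end{proof}

\begin{rmk}
  For $Y = [0,1]$, Ancel's theorem shows that the topology of $X$ is induced by a family of invariant pseudometrics.
  It is also induced by a metric, but not by an invariant one.
\end{rmk}

Among soluble groups, the construction also identifies the groups for which a metrisable quotient is enough.

\begin{cor}
  A soluble group $G$ is countable if and only if every topologically equicontinuous action of $G$ on a metrisable space $X$, with $X \sslash G$ metrisable, is isometrisable.
\end{cor}
\begin{proof}
  For countable $G$ apply Proposition~\ref{prp:Separable}.
  If $G$ is uncountable, some factor of its derived series is an uncountable abelian group.
  That factor has uncountable rank, so it contains a direct sum of $\aleph_1$ copies of some non-trivial cyclic group $C$.
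  Let $Y \subseteq \bR$ have cardinality $\aleph_1$.
  Then $Y$ is not $\sigma$-discrete, and some subgroup $H \leq G$ maps onto $C^{(Y \times \bN)}$.
  Through this map, $H$ acts on the space $X$ of Construction~\ref{cst:Main}.

  Consider the induced $G$-space $X' = G \times_H X$, with $G$ discrete.
  It is the topological sum of the translates of a copy of $X$, and $gX \cap X = \emptyset$ for $g \notin H$.
  So $X'$ is metrisable, and a relation $U \ll V$ which holds for $H \curvearrowright X$ also holds for $G \curvearrowright X'$.
  The action on $X'$ is therefore uniformly topologically equicontinuous, and its quotient is $Y$.
  A compatible $G$-invariant metric on $X'$ would restrict to an $H$-invariant one on $X$, contradicting Lemma~\ref{lem:Obstruction}.
\end{proof}

We end with two examples concerning the conditions on $X \sslash G$ in Theorem~B.
The first shows that paracompactness is not enough in part (ii), even for a single homeomorphism.

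\begin{exm}
  There is a uniformly topologically equicontinuous action of $\bZ$ on a metrisable space $X$ such that $X \sslash \bZ$ is paracompact but not metrisable.
\end{exm}
\begin{proof}
  Let $\bP = \bR \setminus \bQ$, and let $M$ be the Michael line, obtained from $\bR$ by making the points of $\bP$ isolated.
  It is paracompact and not metrisable \cite{Mic63}.
  Let $D$ and $D'$ be two distinct orbits of an irrational rotation of the circle $\bS$, and put
  \[
    X = (\bQ \times D) \cup (\bP \times D').
  \]
  We refine the topology inherited from $\bR \times \bS$ by making the points of $\bP \times D'$ isolated, and let $\bZ$ act by the rotation on the second coordinate.

  The space $X$ is regular.
  For each $t \in D'$, the singletons of $\bP \times \{t\}$ form a discrete family in $X$, because $t \notin D$.
  Adding to these countably many families the trace of a countable base of $\bR \times \bS$, we obtain a $\sigma$-discrete base.
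  So $X$ is metrisable.

  The usual metric of $\bR \times \bS$ is invariant and continuous on $X$, so its balls satisfy $B(x,r) \ll B(x,3r)$.
  They form a base at each $x \in \bQ \times D$.
  If $x \in \bP \times D'$, then $\{x\} \ll \{x\}$, since the orbit of $x$ is closed and consists of isolated points.
  Hence the action is uniformly topologically equicontinuous.
  Finally, the projection $X \to M$ is continuous, it is open because $D$ and $D'$ are dense, and its fibres are the orbits.
  Thus $X \sslash \bZ = M$.
\end{proof}

The second shows that in part (i) paracompactness cannot be weakened to collectionwise normality.

\begin{exm}
  There is a uniformly topologically equicontinuous action on a completely metrisable space $X$ such that $X \sslash G$ is $\omega_1$ with the order topology.
\end{exm}
\begin{proof}
  Let $A$ be the set $\omega_1$ with the discrete topology, and let
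  \[
    \Omega_n = \{ (y,\xi) \in \omega_1 \times A^{\bN} : y \leq \xi_n \}, \qquad X = \bigcap_m \bigcup_{n \geq m} \Omega_n .
  \]
  Each $\Omega_n$ is clopen.
  It is completely metrisable, being the topological sum of the spaces $[0,a] \times \{\xi : \xi_n = a\}$ for $a \in A$.
  So $\bigcup_n \Omega_n$, which is the topological sum of the sets $\Omega_n \setminus \bigcup_{k<n} \Omega_k$, is completely metrisable, and so is its $G_\delta$ subset $X$.

  Let $G$ be the group of sequences of permutations of $A$ of which all but finitely many are trivial, acting coordinatewise on $\xi$.
  It preserves $X$, and all its orbits in $A^{\bN}$ are dense.
  Hence the surjection $p \colon X \to \omega_1$, $(y,\xi) \mapsto y$, is open, and its fibres are the orbit closures.
  The sets $V = X \cap (O \times Z)$, with $O$ clopen in $\omega_1$ and $Z$ given by prescribing finitely many coordinates, form a base of $X$.
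  The translates of such a $V$ partition the clopen set $p^{-1}O$, so $V \ll V$.
\end{proof}

\end{document}
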